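\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\def\T{{\mathbb T}^2}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Leb{{\cal L}}
\def\D{{\cal D}}
\def\B{{\cal B}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}

\title{The rate of equidistribution of the zeros\\ of cat map eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nonnenmacher and Voros proved that when the Husimi densities of a sequence of states on the torus equidistribute, so do their $N$ zeros. They conjectured that the Fourier coefficients of the zeros then decay like $o(1/N)$. We determine the true rate for quantized cat maps. For every $N$ and every eigenstate, with no hypothesis on its Husimi density, these coefficients are $O((\log N)^{-2})$, and the zeros lie within Wasserstein distance $O(1/\log N)$ of the uniform measure. Both orders are attained by eigenstates whose Husimi densities do equidistribute, so the conjecture is false. The upper bound rests on an uncertainty principle with exponential precision. We also give a sharp quantitative form of the Nonnenmacher--Voros theorem for arbitrary states. It yields the bound $O(\log N/N)$ for the cat eigenstates on which the conjecture was tested numerically.
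\end{abstract}

\section{Introduction}

A quantum state on the torus $\T$, with Planck constant $h=1/N$, is determined by the $N$ zeros of its Husimi density $H$. For eigenstates of integrable systems these zeros gather on curves, whereas for chaotic systems they are seen to fill the torus. Nonnenmacher and Voros \cite[Theorem 1]{NV} explained this as follows. If a sequence of densities has the {\sl Schnirelman property}, that is, converges weak-$*$ to the Lebesgue measure $\Leb$, then so do the normalized counting measures $\rho$ of their zeros. The proof uses compactness and gives no rate. Under the same hypothesis they predicted \cite[Conjecture 1]{NV} that
\begin{equation}\label{conj}
\rho_k=\int e^{-2\pi i k\cdot x}\,d\rho(x)=o(N^{-1})\qquad\mbox{for each }k\in\Z^2\setminus\{0\}.
\end{equation}

The theorem was extended to K\"ahler manifolds by Shiffman and Zelditch \cite{SZ}, and to modular forms by Rudnick \cite{Ru}. Lester, Matom\"aki and Radziwi\l\l\ \cite{LMR} made the latter version effective. They observed that an exponentially small lower bound for the mass of every small disc is enough. For sufficiently mixing maps, Chang and Zelditch \cite{CZ} showed that the zeros of almost all eigenstates equidistribute in discs of radius $(\log N)^{-\gamma}$, $\gamma<1/6$.

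More is known for cat maps. Han \cite{Han} proved that the mass of almost all eigenstates equidistributes at these scales for every $\gamma<1/2$, and that this exponent is optimal. By potential theory, this gives $\rho_k=O((\log N)^{-1+\epsilon})$ for almost all eigenstates. Some sequences of eigenstates do violate the Schnirelman property \cite{FNDB}. However, Schwartz \cite{Sch} and Dyatlov and J\'ez\'equel \cite{DJ} deduced from the fractal uncertainty principle \cite{BD} that all their limit measures have full support. This is enough for the argument of \cite{NV} to give $\rho_k=o(1)$.

We find the exact order of the largest value of $|\rho_k|$ for cat eigenstates, as a bound valid for all $N$: it is $(\log N)^{-2}$. The results are arranged as follows.

Sec.~2 fixes the framework. Sec.~3 concerns arbitrary states. We show that in the Wasserstein distance $W_2$, {\sl the zeros are as well distributed as the density}, and that $\rho_k$ is bounded by the {\sl square} of $W_2(H,\Leb)$, up to Planck-scale errors (Theorem~\ref{transfer}). For the cat eigenstates computed in \cite{NV}, this comes within a logarithm of (\ref{conj}) (Theorem~\ref{split}).

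Sec.~4 contains the main result (Theorem~\ref{upper}): {\sl every eigenstate of a cat map} satisfies $|\rho_k|\le C|k|^2(\log N)^{-2}$. The proof does not use the fractal uncertainty principle.

Sec.~5 shows that this bound is {\sl attained by eigenstates with the Schnirelman property} (Theorem~\ref{lower}). They can even make up 99\% of an eigenbasis. Thus (\ref{conj}) fails, and cannot be saved by discarding a set of eigenstates of density zero.

Sec.~6 lists what remains open. Three auxiliary estimates are proved in the appendices.

\section{Cat maps and their quantum states}

Throughout, $C$ and $c$ are positive constants which depend at most on the cat map and may change from line to line. We write $|Y|$ for the Lebesgue measure of a set $Y$.

\subsection{Densities and zeros}

We recall the standard construction \cite{HB,BDB,NV}. For $x=(q,p)$ and $x'=(q',p')$ put
$$\omega(x,x')=pq'-qp',\qquad T(x)=e^{i(p\hat q-q\hat p)/\hbar},\qquad \hbar=1/2\pi N .$$
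Then $T(x)T(x')=e^{i\pi N\omega(x,x')}T(x+x')$. The $N$-dimensional space ${\cal H}_N$ consists of the tempered distributions $\psi$ fixed by $T(1,0)$ and $T(0,1)$. Let $g$ be the normalized ground state of the harmonic oscillator, and set
$$\Psi(x)=\langle T(x)g,\psi\rangle,\qquad H=|\Psi|^2,\qquad \|\psi\|^2=\int_{\T}H .$$
States are normalized unless we say otherwise.

The operators $T_n=T(n/N)$, $n\in\Z^2$, are unitary on ${\cal H}_N$, and traceless unless $n\in N\Z^2$. As $n$ runs over representatives modulo $N$, they form an orthogonal basis of the operators on ${\cal H}_N$. With $e_n(x)=e^{2\pi i\omega(n,x)}$, any two vectors $\phi,\psi$ satisfy
\begin{equation}\label{toep}
\int_{\T}\overline{\Phi}\,\Psi\,e_n=e^{-\pi|n|^2/2N}\langle\phi,T_n\psi\rangle .
\end{equation}

For any $y$, the function $H(x)e^{\pi N|x-y|^2}$ is the squared modulus of an entire function. Hence $H\le CN$, and
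\begin{equation}\label{poisson}
\Delta\log H=4\pi N(\rho-1).
\end{equation}
The quantity we shall estimate is
$$\D(\psi)=\frac1N\int_{\T}|\log H| .$$
Since $\int\log^+H\le1$, the number $N\D(\psi)$ differs by at most 2 from $-\log{\rm GM}[H]$, where GM is the geometric mean of \cite{NV}. It controls the zeros through
\begin{equation}\label{control}
|\rho_k|\le\pi|k|^2\,\D(\psi)\quad(k\ne0),\qquad W_2(\rho,\Leb)^2\le\frac2\pi\,\D(\psi).
\end{equation}
The first bound is immediate from (\ref{poisson}). The second is proved in Appendix A.

\subsection{Dynamics}

We fix $S=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)\in{\rm SL}(2,\Z)$ with $\tr S>2$, under the usual quantization condition that $ab$ and $cd$ are even. Both cat maps of \cite{NV} are of this kind. The metaplectic operator $U$ of $S$ satisfies $UT(x)U^{-1}=T(Sx)$ and acts unitarily on ${\cal H}_N$. Its eigenvectors in ${\cal H}_N$ are our {\sl eigenstates}.

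For odd $N$, the operator $\tilde T_n=(-1)^{n_1n_2}T_n$ depends only on $n$ mod $N$, and
\begin{equation}\label{odd}
\tilde T_n\tilde T_{n'}=e^{i\pi(N+1)\omega(n,n')/N}\,\tilde T_{n+n'},\qquad U\tilde T_nU^{-1}=\tilde T_{Sn}.
\end{equation}

Let $u_\pm$ be unit eigenvectors of $S$ with eigenvalues $\lambda^{\pm1}$, $\lambda>1$, and write $x=x_+u_++x_-u_-$. For $n\in\Z^2\setminus\{0\}$, the number $\omega(n,Sn)$ is a non-zero integer proportional to $n_+n_-$, so $|n_+n_-|\ge c$. A power of $S$ makes the sides of any rectangle $\{|x_+|\le A,\ |x_-|\le A'\}$ comparable. This gives two facts.

\begin{itemize}
\item[(L1)] Such a rectangle contains at most $CAA'$ non-zero points of $\Z^2$.
\item[(L2)] If $AA'\ge C$, each of its translates contains a point of $\Z^2$.
\end{itemize}

We need a mixing estimate which loses nothing on functions with small support. It is proved in Appendix B.

\begin{lem}\label{mix}
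For a real Lipschitz function $a$ on $\T$, put $[a]=\|a\|_1\|\nabla a\|_2$. For two such functions and $t\in\Z$,
$$\Big|\int (a\circ S^t)\,b-\int a\int b\,\Big|\le C\lambda^{-|t|/2}\sqrt{[a][b]} .$$
\end{lem}

If $a=w^2$ with $w$ 1-Lipschitz, then $[a]\le2(\int a)^{3/2}$.

\section{From the density to the zeros}

\subsection{A covering estimate}

The size of $\log H$ is governed by the distance to the set where $H$ is not too small. This is the principle behind \cite{NV,LMR}. We need it in mean square rather than uniformly, and for mixtures of states.

\begin{lem}\label{cover}
Let $\beta$ be a finite positive combination of Husimi densities of states in ${\cal H}_N$, with $\int\beta\le2$. Let $L\ge0$, and let $d(x)$ be the distance from $x$ to the set $\{\beta\ge e^{-L}\}$, assumed non-empty. Put $r=d+N^{-1/2}$. For every Borel set $Y\subset\T$,
$$\int_Y|\log\beta|\le C\Big(1+L+N\int_{Y^*}d^2\Big),\qquad Y^*=\bigcup_{x\in Y}B\big(x,r(x)/4\big).$$
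\end{lem}

To see this, let $\cal M$ be the Hardy--Littlewood maximal function of the periodic function $\log^+\beta$. Since $(\log^+\beta)^2\le\beta$, we have $\|{\cal M}\|_{L^2(\T)}\le C$.

By Vitali's lemma there are disjoint discs $B_i=B(x_i,r_i/4)$, with $x_i\in Y$ and $r_i=r(x_i)$, such that the discs $5B_i$ cover $Y$. Choose $y_i$ with $|y_i-x_i|\le r_i$ and $\beta(y_i)\ge e^{-L}$. In the plane we have, for every $x\in B_i$,
$$5B_i\subset B(y_i,3r_i)\subset B(x,5r_i),\qquad r(x)\ge 3r_i/4 .$$
The function $\log\beta+\pi N|\cdot-y_i|^2$ is subharmonic. So the mean of $\log\beta$ over $B(y_i,3r_i)$ is at least $-L-CNr_i^2$. From $|\log\beta|=2\log^+\beta-\log\beta$ we get
$$\int_{5B_i}|\log\beta|\le C\int_{B_i}\big({\cal M}+L+Nr^2\big).$$
Summing over $i$ proves the lemma.

\subsection{The quantitative equidistribution theorem}

Take $\beta=H$ and $e^{-L}=1/4$. The function $d$ is 1-Lipschitz, and $H<1/4$ wherever $d>0$. Minkowski's inequality, applied to an optimal coupling of $\Leb$ and $H\,dx$, gives
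$$\|d\|_2\le W_2(H,\Leb)+\Big(\int d^2H\Big)^{1/2}\le W_2(H,\Leb)+\tfrac12\|d\|_2 .$$
With Lemma~\ref{cover} and (\ref{control}), this proves the following.

\begin{theo}\label{transfer}
Every state $\psi\in{\cal H}_N$ satisfies $\D(\psi)\le C\big(W_2(H,\Leb)^2+N^{-1}\big)$, with an absolute constant $C$. Consequently, for $k\neq0$,
$$|\rho_k|\le C|k|^2\big(W_2(H,\Leb)^2+N^{-1}\big),\qquad W_2(\rho,\Leb)\le C\big(W_2(H,\Leb)+N^{-1/2}\big).$$
\end{theo}

Since $W_2$ metrizes weak-$*$ convergence, this contains \cite[Theorem 1]{NV}. The bounds are sharp up to the constant. Indeed, take $N=N_1^2N_2$ and the state of \cite{NV} with zeros of order $N_2$ on a square lattice of mesh $1/N_1$. By periodicity $W_2(H,\Leb)\le1/N_1$, while $|\rho_{(N_1,0)}|=1$ and $W_2(\rho,\Leb)\ge c/N_1$.

\subsection{Example: split primes}

Let $N$ be an odd prime modulo which $(\tr S)^2-4$ is a non-zero square. The following description of the eigenstates goes back to \cite{DGI}.

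Let $(\xi,\xi')$ be the coordinates of $n$ mod $N$ in a suitably normalized eigenbasis of $S$ mod $N$. By (\ref{odd}) and the Stone--von Neumann theorem, we may identify ${\cal H}_N$ with $\ell^2(\Z/N\Z)$ so that
$$\tilde T_nf(y)=e^{2\pi i\xi'(y-\xi/2)/N}f(y-\xi),$$
where $\xi/2$ is taken mod $N$. By Schur's lemma, $U$ is then a dilation of the variable $y$, up to a phase. So $\delta_0$ and the normalized multiplicative characters form an eigenbasis, which is a Hecke basis in the sense of \cite{KR}.

For multiplicative characters $\chi,\chi'$ and $\xi\xi'\ne0$, Weil's bound reads
$$\Big|\sum_y\overline{\chi}(y)\chi'(y-\xi)e^{2\pi i\xi'y/N}\Big|\le2\sqrt N .$$
Hence all entries of $\tilde T_n$ in this basis have modulus at most $3/\sqrt N$. If $\psi$ is a combination of $\mu$ basis vectors, it follows that $|\langle\psi,T_n\psi\rangle|\le3\mu/\sqrt N$.

The remaining $n$, those with $\xi\xi'=0$, form two sublattices of $\Z^2$ on which $N$ divides $\omega(n,Sn)$. Each of them is therefore $c\sqrt N$-separated. There we use $|\langle\psi,T_n\psi\rangle|\le1$. Peyre's inequality $W_2(H,\Leb)\le2\|H-1\|_{\dot H^{-1}}$ \cite{Pe} and (\ref{toep}) now give
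$$W_2(H,\Leb)^2\le\sum_{n\ne0}\frac{e^{-\pi|n|^2/N}}{\pi^2|n|^2}\,|\langle\psi,T_n\psi\rangle|^2\le C\mu^2\frac{\log N}N+\frac CN .$$
We apply Theorem~\ref{transfer}.

\begin{theo}\label{split}
At a split prime $N$, let $\psi$ be a combination of $\mu$ vectors of the above basis, for instance any eigenstate whose eigenvalue has multiplicity $\mu$. Then, for $k\ne0$,
$$|\rho_k|\le C\mu^2|k|^2\,\frac{\log N}N,\qquad W_2(\rho,\Leb)\le C\mu\sqrt{\frac{\log N}{N}} .$$
\end{theo}

The cat eigenstates computed in \cite{NV} have $\mu\le2$. For comparison, any set of $N$ points has $W_2(\rho,\Leb)\ge cN^{-1/2}$.

\section{A bound for all eigenstates}

\begin{theo}\label{upper}
For every $N\ge2$ and every eigenstate $\psi\in{\cal H}_N$, we have $\D(\psi)\le C(\log N)^{-2}$. Consequently
$$|\rho_k|\le\frac{C|k|^2}{(\log N)^2}\quad(k\ne0),\qquad W_2(\rho,\Leb)\le\frac C{\log N}.$$
\end{theo}

We argue by contradiction. Suppose that $\D(\psi)(\log N)^2\to\infty$ along a sequence of eigenstates. Since $\D$ is bounded by Theorem~\ref{transfer}, we have $N\to\infty$. All limits below are taken along this sequence, and $\sigma=1/100$.

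We first show that $\Psi$ is exponentially small on nearly the whole torus. From this we build a function on the circle which is too small both in position and in frequency.

\subsection{Spreading of the holes}

Let $L=N^{1-\sigma/2}$, let $d$ be the distance to $\{H\ge e^{-L}\}$, and put $\epsilon=\|d\|_2/2$. By Lemma~\ref{cover}, $\epsilon\log N\to\infty$. We can thus choose integers $\tau$ with $\epsilon\tau\to\infty$ and $\tau=o(\log N)$. Consider the open set
$$\Omega=\{x\in\T:\ d(S^jx)>\epsilon\mbox{ for some }0\le j<\tau\}.$$
The function $a=(d-\epsilon)_+^2$ has integral $I\ge\epsilon^2$. The sum $\sum_{0\le j<\tau}a\circ S^j$ vanishes outside $\Omega$. Its mean is $\tau I$, and by Lemma~\ref{mix} its variance is at most $C\tau I^{3/2}$. Chebyshev's inequality gives
\begin{equation}\label{big}
1-|\Omega|\le \frac{C}{\tau\sqrt I}\le\frac C{\epsilon\tau}\longrightarrow0 .
\end{equation}

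Put $\varrho=c\,\epsilon\lambda^{-\tau}=N^{-o(1)}$. If $c$ is small and $\dist(x,\Omega)\le3\varrho$, then $d(S^jx)\ge\epsilon/2$ for some $0\le j<\tau$. Since $\psi$ is an eigenstate, $|\Psi(x)|=|\langle T(S^jx)U^jg,\psi\rangle|$. We expand $U^jg$ in coherent states and compute the Gaussian overlaps:
$$|\Psi(x)|\le N\int_{\R^2}\exp\Big(-\frac{\pi N|w|^2}{1+\|S^j\|^2}\Big)\,|\Psi(S^jx+w)|\,dw .$$
The last factor is at most $e^{-L/2}$ for $|w|<\epsilon/2$, and at most $C\sqrt N$ elsewhere. Both $\|S^j\|$ and $1/\epsilon$ are $N^{o(1)}$. For large $N$ we conclude that
\begin{equation}\label{small}
|\Psi(x)|\le e^{-L/3}\qquad\mbox{whenever }\dist(x,\Omega)\le3\varrho .
\end{equation}

\subsection{Reduction to a function on the circle}

Given a vector $\alpha\in\R u_+$, we define the Bohr sets
$$\B(r)=\{l\in\Z:\ \dist(l\alpha,\Z^2)\le r\}.$$
The following uncertainty principle is proved in Sec.~4.3.

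\begin{prop}\label{up}
Suppose that along a sequence $N\to\infty$ we are given:
\begin{itemize}
\item a number $\varrho=N^{-o(1)}\le1/4$, and $\alpha\in\R u_+$ with $|\alpha|\asymp N^{-1/2-\sigma}$;
\item a finite union $X$ of closed arcs of $\R/\Z$, with $|X|\le1/5$, whose complementary arcs all have length at least $N^{-1/2-o(1)}$;
\item a set $Z\subset\Z$ of lower density at least $1/2$.
\end{itemize}
Then for large $N$, every $f\in L^2(\R/\Z)$ satisfies
\begin{equation}\label{upineq}
\|f\|_2^2\le e^{N^{1-\sigma}}\Big(\int_{X^c}|f|^2+\sum_{m\in Z+\B(\varrho)}|\hat f(m)|^2\Big).
\end{equation}
\end{prop}

We construct a function which violates (\ref{upineq}). Choose $x_0$ with $H(x_0)\ge1$, and an integer $t$ with $\lambda^t\asymp N^{1-\sigma}$. Let $\phi_0\in{\cal H}_N$ represent the linear form $\psi'\mapsto\Psi'(x_0)$, so that $\|\phi_0\|\le C\sqrt N$. Put $\phi=U^{-t}\phi_0$ and
$$F=\overline\Phi\,\Psi=\sum_nF_ne_n .$$
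By (\ref{toep}) and the eigenvalue equation,
\begin{equation}\label{dual}
|F(x)|\le CN|\Psi(x)|,\qquad |F_n|=e^{-\pi|n|^2/2N}\,\big|\Psi(x_0+S^tn/N)\big| .
\end{equation}
Thus (\ref{small}) constrains both $F$ and its Fourier coefficients.

Take the primitive vector $v=S^{-j}(1,0)$ with $\lambda^j\asymp N^{1/2}$, so that $|v_\pm|\asymp N^{\mp1/2}$. The closed lines of direction $v$ foliate $\T$, and $\|F\|_2\ge|F_0|\ge1$. So we can choose $y$ such that
$$f(s)=F(y+sv),\qquad s\in\R/\Z,$$
has norm at least 1. Its Fourier coefficients are $\hat f(m)=\sum_{\omega(n,v)=m}F_ne_n(y)$.

\medskip\noindent{\bf Position.} Some closed line of direction $v$ has a proportion at least $|\Omega|$ of its length in $\Omega$. It is a translate of our line by a vector of length at most $1/|v|\le\varrho$. Hence the set of $s$ with $\dist(y+sv,\Omega)\le\varrho$ has measure at least $|\Omega|$. Let $X^c$ be the open $(\varrho/|v|)$-neighborhood of this set. By (\ref{big}), $X$ satisfies the hypotheses of the proposition. By (\ref{small}) and (\ref{dual}), $|f|\le CNe^{-L/3}$ on $X^c$.

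\medskip\noindent{\bf Frequency.} We have $\omega(n,v)=\omega_0(n_+v_--n_-v_+)$, with $\omega_0=\omega(u_+,u_-)$. If $|n|\le N$ and $\omega(n,v)=m$, then $n_+=m/(\omega_0v_-)+O(1)$. Therefore
$$S^tn/N=m\alpha+O(N^{-\sigma}),\qquad \alpha=\frac{\lambda^t}{N\omega_0v_-}\,u_+,\qquad|\alpha|\asymp N^{-1/2-\sigma}.$$
Let $Z=\{m:\dist(x_0+m\alpha,\Omega)\le\varrho\}$. The line $x_0+\R\alpha$ is equidistributed in $\T$, the set $\Omega$ is open, and $|\alpha|\le\varrho$. So $Z$ has lower density at least $|\Omega|$.

If $|n|\le N$ and $\omega(n,v)\in Z+\B(\varrho)$, then $x_0+S^tn/N$ lies within $3\varrho$ of $\Omega$. For $|n|>N$ we use the Gaussian factor in (\ref{dual}). Altogether
$$\sum_{m\in Z+\B(\varrho)}|\hat f(m)|\le N^C\big(e^{-L/3}+e^{-\pi N/2}\big).$$

Since $N^{1-\sigma}=o(L)$, the right side of (\ref{upineq}) tends to 0, while $\|f\|_2\ge1$. This contradiction proves Theorem~\ref{upper}, given the proposition.

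\subsection{Proof of the uncertainty principle}

We cut $f$ into its pieces on the arcs of $X$, and form Gram determinants of their Fourier transforms. The exponential type of such a determinant depends only on the total length $|X|$, however the arcs are spread. It therefore cannot have many zeros. The idea is borrowed from the use of Wronskians to count zeros of exponential polynomials \cite{VP}. The work lies in bounding the determinants from below.

Put $M=N^{1-\sigma}$. Suppose that $\|f\|_2=1$ and that the bracket in (\ref{upineq}) is less than $e^{-M}$. After a rotation, $X\subset(0,1)$. Let $X_1,\dots,X_J$ be the arcs of $X$ on which $f$ has non-zero norm, so that $J\le N^{1/2+o(1)}$. Write $f1_X=\sum b_if_i$, where $f_i$ has norm 1 and is supported in $X_i$. Then $\sum|b_i|^2\ge1/2$.

For $\zeta\in{\mathbb C}$ and $0<r\le\varrho$, define
$$\hat f_i(\zeta)=\int_0^1f_i(s)e^{-2\pi i\zeta s}ds,\qquad V_i(\zeta)=\big(\hat f_i(\zeta+l)\big)_{l\in\B(r)}\in\ell^2(\B(r)).$$
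By Parseval's formula, $\|V_i(\zeta)\|\le\max_{s\in X_i}e^{2\pi s\,{\rm Im}\,\zeta}$.

Put $k_0=\lceil N^{4\sigma}\rceil$. Let $G_r(\zeta)$ be the direct sum of the matrix $(\langle V_i(\bar\zeta),V_j(\zeta)\rangle)_{i,j}$ and the identity matrix of order $k_0$. The second block only ensures that the order $n=J+k_0$ exceeds $k_0$. For real $\zeta$,
\begin{equation}\label{mono}
0\le G_r(\zeta)\le1,\qquad G_r(\zeta+l)\le G_{r+r'}(\zeta)\quad\mbox{for }l\in\B(r').
\end{equation}
By (L2), if $|\alpha|\le r$ then the gaps of $\B(r)$ are at most $C/(r|\alpha|)$.

For $0\le k\le k_0$, let $\Gamma_{k,r}(\zeta)$ be the sum of the principal minors of $G_r(\zeta)$ of order $n-k$. For real $\zeta$, the eigenvalues $\gamma_1\le\dots\le\gamma_n$ of $G_r(\zeta)$ satisfy
\begin{equation}\label{eig}
\prod_{j>k}\gamma_j\le\Gamma_{k,r}(\zeta)\le2^n\prod_{j>k}\gamma_j .
\end{equation}
Each principal minor has the form $\langle\bigwedge V_i(\bar\zeta),\bigwedge V_i(\zeta)\rangle$. It is entire, with modulus at most $e^{2\pi|X||{\rm Im}\,\zeta|}$. By the Phragm\'en--Lindel\"of principle,
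\begin{equation}\label{type}
|\Gamma_{k,r}(\zeta)|\le e^{\ell_k(r)+2\pi|X||{\rm Im}\,\zeta|},\qquad \ell_k(r)=\log\sup_{\R}\Gamma_{k,r}.
\end{equation}

\medskip\noindent{\bf First step: a crude lower bound.} We claim that
\begin{equation}\label{crude}
\ell_0(\varrho/2)\ge-A,\qquad\mbox{with } A=N^{1+2\sigma+o(1)}.
\end{equation}
Choose an integer $R= N^{1/2+\sigma+o(1)}$ such that any $R$ consecutive integers meet $\B(\varrho/4)$.

The convex functions $\Lambda_i(\theta)=\log\int|f_i|^2e^{4\pi\theta s}ds$ satisfy $\Lambda_i'/4\pi\in X_i$. Hence $\int_0^\infty\sum_i\Lambda_i''\le4\pi$, and there is $\theta\in[0,4\pi R^2]$ with $\sum_i\Lambda_i''(\theta)\le R^{-2}$. Let $g_i$ be the function $f_ie^{2\pi\theta s}$, normalized in $L^2$.

The probability density $|g_i|^2$ has variance $\Lambda_i''(\theta)/16\pi^2$. Let $\bar s$ be its mean. By Parseval's formula,
$$\sum_l\big(|\hat g_i(l+1)|-|\hat g_i(l)|\big)^2\le\int|e^{-2\pi i(s-\bar s)}-1|^2|g_i|^2\,ds\le\frac1{4R^2}.$$
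Cut $\Z$ into blocks of length $R$, and compare each $|\hat g_i(l)|$ with the value at a point of $\B(\varrho/4)$ in the same block. The Cauchy--Schwarz inequality gives
\begin{equation}\label{diag}
1=\sum_l|\hat g_i(l)|^2\le2R\sum_{l\in\B(\varrho/4)}|\hat g_i(l)|^2+\frac12 .
\end{equation}

Let $W=\sum_k W_ke^{2\pi ik\cdot x}$ be a fixed smooth bump function rescaled by $\varrho$, with $0\le W\le1$, equal to 1 on $B(0,\varrho/4)$ and supported in $B(0,\varrho/2)\subset\T$. The Gram matrix of the vectors $(\hat g_i(l))_{l\in\B(\varrho/2)}$ dominates the matrix with entries
$$\sum_lW(l\alpha)\,\overline{\hat g_i(l)}\,\hat g_j(l)=\sum_{k\in\Z^2}W_k\,\langle g_i,g_j(\cdot+k\cdot\alpha)\rangle_{L^2(\R/\Z)} .$$
By (\ref{diag}), the diagonal entries are at least $1/4R$. For $i\ne j$, the terms with $|k|\le N^{\sigma/2}$ vanish, because $|k\cdot\alpha|$ is then smaller than the gaps of $X$. The other terms sum to $O(N^{-3})$, since $\varrho=N^{-o(1)}$. The Gram matrix is therefore at least $1/8R$. For $r=\varrho/2$ this gives
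$$\|V_1(i\theta)\wedge\dots\wedge V_J(i\theta)\|^2\ge(8R)^{-J}\prod_je^{4\pi\theta\min X_j}.$$
By the Phragm\'en--Lindel\"of principle in the upper half-plane, the left side is at most $e^{\ell_0(\varrho/2)}\prod_je^{4\pi\theta\max X_j}$. Since $\theta\le4\pi R^2$, this proves (\ref{crude}).

\medskip\noindent{\bf Second step: the smallest eigenvalues are nearly constant.} By (\ref{mono}), (\ref{eig}) and (\ref{crude}), each $\ell_k$ is non-decreasing on $[\varrho/2,\varrho]$, with values in $[-A,n]$. Divide this interval into $\lceil N^{14\sigma}\rceil$ equal parts. For one part $[r,r+2\delta]$ we have, for all $k\le k_0$,
$$\ell_k(r+2\delta)-\ell_k(r)\le(k_0+1)(A+n)N^{-14\sigma}\le N^{1-7\sigma}.$$
We fix this $r$ and write $\ell_k=\ell_k(r)$. Call a real number $\zeta$ {\sl regular} if
$$|\log\Gamma_{k,r'}(\zeta)-\ell_k|\le N^{1-6\sigma}\qquad\mbox{for }0\le k\le k_0,\quad r'\in\{r+\delta,r+2\delta\}.$$
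Put $R'=\lfloor N^{3/4}\rfloor$. We claim that the irregular points of any interval of length $R'$ have measure less than 1.

We use Cartan's estimate \cite[Lecture 11]{Le}. Let $\Gamma$ be entire, with $|\Gamma|\le e^{K}|\Gamma(\zeta_*)|$ on the disc $|\zeta-\zeta_*|\le2eR'$, and let $0<\eta<1/2$. Then $|\Gamma|\ge\eta^{CK}|\Gamma(\zeta_*)|$ on the disc $|\zeta-\zeta_*|\le R'$, outside discs whose radii sum to at most $\eta R'$.

The gaps of $\B(\delta)$ are at most $N^{1/2+15\sigma+o(1)}<R'$. By (\ref{mono}), our interval thus contains a point $\zeta_*$ where $\log\Gamma_{k,r'}\ge\ell_k-1$. By (\ref{type}), Cartan's estimate applies at $\zeta_*$ with $K=2N^{1-7\sigma}$. We take $\eta=N^{-2}$ and add up the exceptional sets of the $2(k_0+1)$ functions. This proves the claim.

Put $a_k=\ell_k-\ell_{k-1}$. At regular points, and for both values of $r'$, (\ref{eig}) gives
\begin{equation}\label{pin}
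|\log\gamma_k+a_k|\le3N^{1-6\sigma}\qquad(1\le k\le k_0).
\end{equation}

\medskip\noindent{\bf Third step: $a_1\le M/4$.} Suppose not. Since $\sum_{k=1}^{k_0}a_k\le A+n$, some $a_k$ is at most $N^{1-2\sigma+o(1)}=o(M)$. So there is $k<k_0$ with $a_k-a_{k+1}\ge M/5k_0$, which is much larger than $N^{1-6\sigma}$. By (\ref{pin}) there is a number $0<\gamma\le1$ such that, at all regular points and for both values of $r'$,
\begin{equation}\label{gap}
\gamma_k\le N^{-10}\gamma,\qquad\gamma_{k+1}\ge\gamma .
\end{equation}

By the second step we can choose $\zeta_0\in[0,1)$ such that $\zeta_0+m$ is regular for all integers $0\le m<R'$. Put
$$G^{(m)}=G_{r+\delta}(\zeta_0+m),\qquad \tilde G^{(m)}=G_{r+2\delta}(\zeta_0+m),$$
and let $\Pi_m,\tilde\Pi_m$ be the projectors on their $k$ lowest eigenvectors.

Since $0,1\in\B(\delta)$, both $G^{(m)}$ and $G^{(m+1)}$ are dominated by $\tilde G^{(m)}$. For $m+1<R'$ and $m'\in\{m,m+1\}$, (\ref{gap}) then gives $\|(1-\Pi_{m'})\tilde\Pi_m\|\le N^{-5}$. The projectors have equal ranks, so $\|\Pi_{m'}-\tilde\Pi_m\|\le N^{-5}$. Hence $\|\Pi_m-\Pi_0\|\le N^{-4}$ for all $m<R'$.

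A unit vector $w$ in the range of $\Pi_0$ therefore satisfies
$$\sum_{0\le m<R'}\langle w,G^{(m)}w\rangle\le R'(N^{-10}+N^{-8})<1 .$$
But the sets $m+\B(r+\delta)$, $0\le m<R'$, cover $\Z$, and the $f_i$ are orthonormal. By Parseval's formula, $\sum_mG^{(m)}\ge1$. This is a contradiction.

\medskip\noindent{\bf Last step: counting zeros.} The entire function
$$\Theta=\Gamma_{0,r+\delta}-e^{-M/2}\,\Gamma_{1,r+\delta}$$
is real on $\R$. It is positive at regular points, because $\ell_0-\ell_1\ge-M/4$.

At a point $m\in Z$, our assumption on $f$ gives
$$\sum_{l\in\B(\varrho)}\Big|\sum_ib_i\hat f_i(m+l)\Big|^2\le2e^{-M}.$$
So $\gamma_1\le4e^{-M}$ there, and $\Theta(m)\le0$ by (\ref{eig}). The interval $[m,m+1)$ also contains a regular point, hence a zero of $\Theta$.

For fixed large $N$, the function $\Theta$ thus has at least $(1-o(1))T$ zeros in $|\zeta|\le T$ as $T\to\infty$. By (\ref{type}), the mean of $\log|\Theta|$ on $|\zeta|=T$ is at most $4|X|T+O(1)$. Jensen's formula forces $|X|\ge1/4$, contrary to the hypothesis. Proposition~\ref{up} and Theorem~\ref{upper} are proved.

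\section{Ergodic eigenstates with slowly equidistributing zeros}

\begin{theo}\label{lower}
For infinitely many $N$, there is an orthonormal eigenbasis of ${\cal H}_N$ in which at least $0.99N$ vectors satisfy $W_2(\rho,\Leb)\ge c/\log N$ and
$$\Big|\int He^{-2\pi ik\cdot x}dx\Big|\le\frac C{\sqrt{\log N}},\qquad {\rm Re}\,\rho_k\ge\frac{c|k|^2}{(\log N)^2}$$
for all $0<|k|\le c(\log N)^{1/8}$. These eigenstates have the Schnirelman property and violate (\ref{conj}).
\end{theo}

We use the large eigenspaces produced by short quantum periods, as in \cite{BoDB,FNDB,Han}. In such a space we can impose a zero of high order, which digs a hole in the Husimi density. The difficulty is to exclude other holes, which could cancel its contribution to $\rho_k$.

\subsection{Short periods}

Let $P=2j+1$ be a large prime. The numbers $\nu_j=(\lambda^j-\lambda^{-j})/(\lambda-\lambda^{-1})$ are integers, and their parity alternates because $\tr S$ is even. So
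$$N=\nu_j+\nu_{j+1}\asymp\lambda^j$$
is odd, and $P\asymp\log N$. The Cayley--Hamilton theorem gives $S^{j+1}-S^{-j}=N(S-1)$, whence $S^P\equiv1$ mod $N$. By (\ref{odd}), $U^P$ is a scalar.

We multiply $U$ by a phase so that $U^P=1$. Then $\Pi=P^{-1}\sum_{|t|\le j}U^t$ is the projector on an eigenspace $\cal E$. The $P$ choices of phase give all the eigenspaces.

Define the operator ${\cal T}_a$ by $\langle\phi,{\cal T}_a\psi\rangle=\int a\overline\Phi\Psi$, and put $K_a=P\,\Pi{\cal T}_a\Pi$. Let $a,b$ be real functions whose suprema and Lipschitz constants are at most $P$. We show in Appendix C that
\begin{equation}\label{trace}
\frac{\tr K_a}N=\int a+O(N^{-c}),\qquad
\frac{\tr K_aK_b}N=\sum_{|t|\le j}\int(a\circ S^t)\,b+O(N^{-c}).
\end{equation}
In particular $\dim{\cal E}=(1+o(1))N/P$.

\subsection{Imposing a zero of high order}

Fix a small constant $\kappa<1/200$. The constants $C$ in this subsection do not depend on $\kappa$. Put
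$$m=\lfloor\kappa N/P\rfloor,\qquad\eta=m/N,\qquad y=P^{-1/4}(u_++u_-).$$
Let $B=B(y,r)$ be the disc of area $\eta$, and let $B_0=B(0,P^{-1/8})$. Let $t_0$ be the largest integer with $\lambda^{t_0}\le P^{1/10}$. On $B$ we have $x_\pm=(1+o(1))P^{-1/4}$. Hence
\begin{equation}\label{geom}
S^tB\subset B_0\quad(|t|\le t_0),\qquad S^tB\cap B=\emptyset\quad(0<|t|\le t_0).
\end{equation}

Let ${\cal E}'\subset\cal E$ be the subspace of vectors with a zero of order at least $m$ at $y$. Let $Q$ be the projector on its orthogonal complement in $\cal E$, so that $\tr Q\le m$. For an orthonormal basis $(\psi_i)$ of ${\cal E}'$, put
$$\beta=\frac PN\sum_i|\Psi_i|^2 .$$
Then $1-\kappa-o(1)\le\int\beta\le1+o(1)$. By (\ref{trace}),
\begin{equation}\label{defect}
\int a\,(1-\beta)=N^{-1}\tr QK_a+O(N^{-c}).
\end{equation}

For a state in ${\cal E}'$, the function $\log H+\pi N|x-y|^2-m\log|x-y|^2$ is subharmonic. We apply the maximum principle on $B$, using $H\le CN$ and $\pi Nr^2=m$. Since $\sum_i|\Psi_i(x)|^2$ is the largest value of $H(x)$ over the states of ${\cal E}'$, we obtain
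\begin{equation}\label{dip}
\log\beta(x)\le\log(CP)+m(1-s+\log s),\qquad s=|x-y|^2/r^2\le1 .
\end{equation}
Integration gives
\begin{equation}\label{near}
\int_B\log\beta\le-N\eta^2/2+O(1).
\end{equation}

We next show that the images of $B$ account for almost all of $Q$. Let $b$ equal 1 on $B(y,(1-2\kappa)r)$, vanish outside $B(y,(1-\kappa)r)$, and be affine in $|x-y|$ in between. Then $[b]\le C\kappa^{-1/2}\eta$. By (\ref{dip}), $\int b\beta=O(N^{-1})$, so (\ref{defect}) gives $N^{-1}\tr QK_b=\int b+O(N^{-c})$. By (\ref{trace}), (\ref{geom}) and Lemma~\ref{mix},
$$N^{-1}\tr K_b^2\le\int b^2+P\eta^2+o(\eta).$$
Since $N^{-1}\tr Q\le|B|$ and $P\eta\le\kappa$, it follows that
\begin{equation}\label{hs}
N^{-1}\tr(Q-K_b)^2\le\int_B(1-b)^2+P\eta^2+o(\eta)\le6\kappa\eta .
\end{equation}

We can now exclude other holes. Let $d$ be the distance to $\{\beta\ge1/2\}$, and put
$$w=\min\big(d,\dist(\cdot,B_0)\big),\qquad a=w^2,\qquad I=\int a .$$
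Since $a$ vanishes on $B_0$, we get from (\ref{trace}), (\ref{geom}) and Lemma~\ref{mix} that
\begin{align*}
N^{-1}\tr K_aK_b&\le\kappa I+o(1)\,\eta^{1/2}I^{3/4}+O(N^{-c}),\\
N^{-1}\tr K_a^2&\le PI^2+CI^{3/2}+O(N^{-c}).
\end{align*}
Wherever $a>0$ we have $\beta<1/2$. In (\ref{defect}) we write $Q=K_b+(Q-K_b)$, and apply the Cauchy--Schwarz inequality and (\ref{hs}):
$$\frac I2\le\int a(1-\beta)\le4\kappa I+C(\kappa\eta)^{1/2}I^{3/4}+O(N^{-c}).$$
Hence $I\le C\kappa^2\eta^2$ for large $P$.

Since $w$ is 1-Lipschitz, $\sup w\le CI^{1/4}\le CP^{-1/2}$. So $w=d$ outside $2B_0$. For $Y=\T\setminus3B_0$, the set $Y^*$ of Lemma~\ref{cover} therefore avoids $2B_0$, and that lemma gives
\begin{equation}\label{far}
\int_Y|\log\beta|\le C(1+NI)\le C\kappa^2N\eta^2 .
\end{equation}

Let $0<|k|\le P^{1/8}/20$. Then $\cos(2\pi k\cdot x)\ge1/2$ on $3B_0$. We combine (\ref{near}), (\ref{far}) and $\int\log^+\beta\le2$. If $\kappa$ is small enough, then for large $P$
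\begin{equation}\label{cos}
\int\log\beta\,\cos(2\pi k\cdot x)\,dx\le-\tfrac14N\eta^2+C\kappa^2N\eta^2+O(1)\le-\tfrac15N\eta^2 .
\end{equation}

\subsection{Individual eigenstates}

Let $\psi=\sum\xi_i\psi_i$, with independent standard complex Gaussian variables $\xi_i$, and put $\tilde H=(P/N)|\Psi|^2$. At almost every $x$, the ratio $\tilde H(x)/\beta(x)$ is a standard exponential variable. So $\int|\log\tilde H-\log\beta|$ has bounded expectation, and is at most $\sqrt N$ with probability $1-o(1)$. In that event, (\ref{poisson}) and (\ref{cos}) give, for all $k$ in the above range,
$${\rm Re}\,\rho_k=-\frac{\pi|k|^2}N\int\log\tilde H\,\cos(2\pi k\cdot x)\,dx\ge\tfrac12|k|^2\eta^2 .$$
Moreover $\rho$ has an atom of mass at least $\eta$, so $W_2(\rho,\Leb)\ge c\eta$. Recall that $\eta\asymp1/\log N$.

It remains to check the Schnirelman property. Let $a$ be $\cos(2\pi k\cdot x)$ or $\sin(2\pi k\cdot x)$. Only $t=0$ contributes to the sum in (\ref{trace}), so $N^{-1}\tr K_a^2=1/2+o(1)$. By (\ref{defect}) and the Cauchy--Schwarz inequality, $|\int a\beta|\le\sqrt\eta$.

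For any real $a$ with $|a|\le1$, the variable $\int a\tilde H$ has mean $\int a\beta$ and variance at most $(P/N)^2\dim{\cal E}'\le2P/N$. With probability $1-o(1)$ we thus have $\int\tilde H\ge1/2$, and $|\int a\tilde H|\le2\sqrt\eta$ for all these sines and cosines.

So a uniformly distributed unit vector of ${\cal E}'$ has all the stated properties with probability $1-o(1)$. Averaging over orthonormal bases of ${\cal E}'$, we find one in which all but a fraction $o(1)$ of the vectors have them. We do this in each eigenspace and complete to an eigenbasis. It contains at least $(1-\kappa-o(1))N$ such vectors, which proves Theorem~\ref{lower}.

\section{Conclusion}

For cat eigenstates, the best bounds valid for all $N$ are $(\log N)^{-2}$ for each Fourier coefficient of the zeros, and $(\log N)^{-1}$ for their Wasserstein distance to $\Leb$. Assuming the Schnirelman property does not improve these orders. The correct link between densities and zeros is the quadratic inequality of Theorem~\ref{transfer}.

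We have not settled whether (\ref{conj}) holds for the special eigenstates of Theorem~\ref{split}, where a factor $\log N$ remains. Also, the proof of Theorem~\ref{upper} uses the exact relation $UT(x)U^{-1}=T(Sx)$. It does not apply as it stands to the baker's map or to nonlinear maps.

\appendix
\section*{Appendices}

\section{The transport inequality in (\ref{control})}

This is a periodic analogue of the comparison between Wasserstein and Zolotarev distances in \cite{BB}. By \cite{CE}, there is a periodic function $\varphi$ such that $|x|^2/2+\varphi$ is convex and its gradient $y(x)$ sends $\Leb$ to $\rho$. Put
$$\chi(z)=\min_x\big(\varphi(x)+|x-z|^2\big).$$
This function is periodic. Moreover $\chi(z)+|z|^2$ is the Moreau envelope of $|x|^2/2+\varphi$, evaluated at $2z$. Hence $\chi$ is $C^{1,1}$, with Hessian between $-2$ and $2$, and $\nabla\chi\big((x+y)/2\big)=y-x$ for $y=y(x)$.

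Taylor's formula at the midpoint gives $\chi(y)-\chi(x)\ge|y-x|^2/2$. Integrating and using (\ref{poisson}),
$$\tfrac12W_2(\rho,\Leb)^2\le\int\chi\,d(\rho-\Leb)=\frac1{4\pi N}\int\log H\,\Delta\chi\le\frac{\D(\psi)}\pi .$$

\section{Proof of Lemma \ref{mix}}

We may assume that $t\ge0$ and that $a,b$ are not constant. Write $a=\sum a_ne_n$ and $b=\sum b_ne_n$. We must bound $\sum_{n\ne0}|a_{S^tn}|\,|b_n|$.

Split this sum into the sets $\{R\le|S^tn|<2R,\ R'\le|n|<2R'\}$, where $R,R'$ are powers of 2. On such a set $|n_+|\le C\lambda^{-t}R$ and $|n_-|\le CR'$. By (L1) it has at most $C\nu$ elements, with $\nu=\lambda^{-t}RR'$. The $\ell^2$ norm of $(a_{S^tn})$ on it is therefore at most
$$C\min\Big(\|a\|_1\sqrt\nu,\frac{\|\nabla a\|_2}R\Big)=C\Big(\frac{[a]\sqrt\nu}R\Big)^{1/2}e^{-|z|/2},\qquad z=\log\frac{\|a\|_1\sqrt\nu\,R}{\|\nabla a\|_2}.$$
The same bound holds for $b$, with $R'$ and the corresponding $z'$. So this set contributes at most $C\lambda^{-t/2}\sqrt{[a][b]}\,e^{-(|z|+|z'|)/2}$.

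Up to additive constants, $z=\frac32\log R+\frac12\log R'$ and $z'=\frac12\log R+\frac32\log R'$. The points $(z,z')$ are thus distinct points of a translate of a fixed lattice. The sum of $e^{-(|z|+|z'|)/2}$ over them is bounded, which proves the lemma.

\section{The trace formulas (\ref{trace})}

For a unitary operator $V$, the number $|\tr V|^2$ is the trace of conjugation by $V$. For $V=U^tT_n$, this conjugation permutes the basis $(\tilde T_{n'})$ up to phases. So $|\tr V|^2$ is at most the number of fixed points of $S^t$ mod $N$. If $t\not\equiv0$ mod $P$, then $S$ is a power of $S^t$ mod $N$, because $P$ is prime. Therefore
\begin{equation}\label{char}
|\tr U^tT_n|^2\le|\det(S-1)|\qquad(t\not\equiv0\mbox{ mod }P).
\end{equation}

Replace $a$ and $b$ by their Fej\'er means of degree $D=\lfloor N^{1/10}\rfloor$ in each variable. Then replace ${\cal T}_a=\sum a_ne^{-\pi|n|^2/2N}T_n$ by $\sum a_nT_n$, and likewise for $b$. These steps change all terms of (\ref{trace}) by $O(N^{-c})$. We now have $\sum|a_n|\le CDP$ and $\sum|b_n|\le CDP$, and
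$$\tr K_a=\sum_{|t|\le j}\tr U^t{\cal T}_a,\qquad \tr K_aK_b=\sum_{|s|,|t|\le j}\tr U^s{\cal T}_aU^t{\cal T}_b .$$
By (\ref{char}), the terms with $t\ne0$ in the first sum and with $s+t\ne0$ in the second contribute $O(D^2P^4)$. This gives the first formula.

The remaining terms of the second sum are $\sum_t\sum_{n,n'}a_nb_{n'}\tr T_{S^{-t}n}T_{n'}$. The trace vanishes unless $S^{-t}n+n'=Nl$ with $l\in\Z^2$. Since $\lambda^{|t|}\le CN$, one of $l_+,l_-$ is then $O(D)$ and the other is $O(D/N)$. So $|l_+l_-|\le CD^2/N$, which forces $l=0$ for large $N$. These terms therefore add up to $N\sum_t\int(a\circ S^t)\,b$, as required.

\end{document}
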